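\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\dn}{\gamma_\downarrow}
\newcommand{\up}{\gamma_\uparrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary back walls]{Local statistics of random skew plane partitions with arbitrary back walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper studies skew plane partitions weighted by $q^{\mathrm{volume}}$, with no assumption on the back wall. Each site is assigned an explicit complex slope and an explicit depth $N$. The correlation functions near the site differ from those of the incomplete beta process with that slope by $O(N^{-1/4}+1-q)$. The bound is uniform in the wall, the box and the site, so it holds across the frozen boundary. The exponent $1/4$ is optimal, and $N\to\infty$ is necessary for a translation invariant local limit. As a consequence, the scaling limit known for piecewise linear walls extends to all Lipschitz walls, and the bead process is obtained at heights that grow as $q\to1$, up to the logarithmic scale.
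\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
\subsubsection{Skew plane partitions}
Remove a Young diagram from a corner of a rectangular box. A skew plane partition $\pi$ is a filling of the remaining cells by nonnegative integers that weakly decrease along rows and columns. We give it probability proportional to $q^{|\pi|}$, where $|\pi|$ is the sum of the entries and $q=e^{-r}\in(0,1)$. Drawn as a pile of cubes, $\pi$ is a lozenge tiling.

The back wall is encoded by a function $b$ on an interval $[T_-,T_+]$ with integer endpoints, which has slope $\pm1$ between consecutive integers. Let $D^\pm$ be the set of half-integers at which the slope is $\mp1$. The diagonals of $\pi$ are partitions $\pi(t)$, empty at $t=T_\pm$. In passing from $m-\frac12$ to $m+\frac12$ they gain a horizontal strip if $m\in D^-$ and lose one if $m\in D^+$. The horizontal tiles occupy the sites $(t,h)$ at which the integer $y=h-\frac12b(t)$ belongs to $\{\pi_i(t)-i:i\ge1\}$. For a finite set $U$ of sites, $\rho(U)$ is the probability that all of them are occupied. Put
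\begin{gather*}
A_t=\{e^{rm}:m\in D^-,\ m<t\},\qquad B_t=\{e^{rm}:m\in D^+,\ m>t\},\\
n=y+|A_t|,\qquad n'=y+|B_t|,\qquad L=r(T_+-T_-).
\end{gather*}
Since $n=h+t/2+\mathrm{const}$, we may label sites by $p=(t,n)$, and we write $\Delta t,\Delta n$ for differences of labels. The number $y$ is the height above the foot of the wall, and $\min(n,n')$ is the height above the front edges of the floor. The partition $\pi(t)$ has at most $\min(|A_t|,|B_t|)$ parts, so sites with $\min(n,n')<0$ are always occupied. A site is \emph{interior} if $n,n'\ge1$.

\begin{theorem}[{\cite[Theorem 2]{OR2}; see also \cite[Theorem 1.1]{BMRT}}]\label{thm:OR}
Let
\[
W_p(z)=z^{-n}\prod_{x\in A_t}(z-x)\prod_{x\in B_t}(z-x)^{-1}.
\]
Then $\rho(U)=\det[K(p_1,p_2)]_{p_1,p_2\in U}$, where
\begin{equation}\label{eq:K}
K(p_1,p_2)=\frac1{(2\pi\ii)^2}\oint_{C_z}\oint_{C_w}\frac{W_{p_1}(z)}{W_{p_2}(w)}\,\frac{dw\,dz}{z(z-w)}.
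\end{equation}
The contours are positively oriented circles about $0$, with $B_{t_1}$ outside $C_z$ and $A_{t_2}$ inside $C_w$. The circle $C_z$ is the larger one if $t_1\ge t_2$ and the smaller one otherwise.
\end{theorem}

The kernel in those papers differs from \eqref{eq:K} by a conjugation, that is, a factor $f(p_1)/f(p_2)$. This does not change the determinants.

For $\xi=ae^{\ii\theta}$ with $a>0$ and $0<\theta\le\pi$, the \emph{incomplete beta kernel} is
\begin{equation}\label{eq:beta}
K_\xi(\Delta t,\Delta n)=\frac1{2\pi\ii}\int_{\bar\xi}^{\xi}(z-1)^{\Delta t}z^{-\Delta n-1}\,dz .
\end{equation}
The path follows the circle $|z|=a$, through $a$ if $\Delta t\ge0$ and through $-a$ otherwise. The determinants $\rho_\xi(U)=\det[K_\xi(p_1-p_2)]_{p_1,p_2\in U}$ are the correlation functions of a translation invariant point process of density $\theta/\pi$ \cite{OR1}. For $\theta=\pi$ the first path is the full circle, the second is trivial, and $\rho_\xi=1$. For $\xi>0$ we set $\theta=0$ and let $\rho_\xi$ describe the empty process.

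\subsubsection{The limit $q\to1$; earlier results}
Let $r\to0$ and rescale the picture by $r$. Okounkov and Reshetikhin proved local convergence to the incomplete beta process for ordinary plane partitions \cite{OR1} and for walls with finitely many pieces of slope $\pm1$ \cite{OR2}. In the second case they found the Pearcey process at cusps of the frozen boundary. Boutillier, Mkrtchyan, Reshetikhin and Tingley \cite{BMRT} treated piecewise periodic walls. They obtained the bead process of \cite{Bou} by sending the height to infinity after $r\to0$. The closest result to ours is due to Mkrtchyan \cite{Mkr}, who allowed any sequence of walls converging to a piecewise linear function with slopes in $[-1,1]$. Ahn \cite{Ahn} later proved Gaussian free field fluctuations, also for piecewise linear limits. For local limits of a class of symmetric Schur measures see \cite{Laz}.

Irregular boundaries have been studied for other measures. Gorin \cite[Theorem 2.3]{Gor} treats uniformly random tilings of trapezoids with general boundary data, in the bulk. Gorin and Petrov \cite{GP} treat noncolliding walks at short times, under density hypotheses. We follow both papers in using the critical point of the finite integrand rather than that of its limit. Aggarwal \cite{Agg} proved bulk universality for uniformly random tilings of general domains. To our knowledge, no estimate for skew plane partitions was known that is uniform in the wall and valid up to the frozen boundary.

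\subsection{Main results}
Fix an interior site $p=(t,n)$. Put $A=e^{-rt}A_t\subset(0,1)$, $B=e^{-rt}B_t\subset(1,\infty)$ and
\begin{equation}\label{eq:g}
g(z)=\sum_{x\in A}\frac z{z-x}-\sum_{x\in B}\frac z{z-x}-n .
\end{equation}
Up to the rescaling of $z$, this is $zW_p'/W_p$. Let $\HH$ be the open upper half-plane. By Lemma \ref{lem:fact}, exactly one of the following cases holds, and it determines a unique \emph{complex slope} $\xi=\xi(p)$.
\begin{enumerate}[(i)]
\item $g$ has a zero in $\HH$. Then $\xi$ is this zero.
\item $g\ge0$ somewhere on $(-\infty,0)$. Then $\xi$ is the point of $(-\infty,0)$ where $g$ is largest.
\item Neither holds. Then $\xi$ is the positive zero of $(z-1)g(z)$ at which the derivative of this function is nonpositive.
\end{enumerate}
Write $\xi=ae^{\ii\theta}$ with $0\le\theta\le\pi$, and define the \emph{depth} of $p$ by
\[
N=N(p)=|g(-a)|+|g(-2a)|.
\]

\begin{theorem}\label{thm:main}
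For every $R$ there is a constant $C_R$ with the following property. For every $q$, every wall, every interior site $p$ and every set $U$ of sites with $|\Delta t|,|\Delta n|\le R$ relative to $p$,
\begin{equation}\label{eq:main}
|\rho(U)-\rho_{\xi(p)}(U)|\le C_R\bigl(N(p)^{-1/4}+r\bigr).
\end{equation}
Moreover, $N(p)\ge y$ and $N(p)\ge\frac1{16}e^{-L}\min(n,n')$.
\end{theorem}

In the usual scaling $L$ is bounded. The error is then $O(r^{1/4})$ at all sites macroscopically far from the front edges of the floor, however rough the wall is. The next theorem shows that the depth is the right parameter and that the exponent in \eqref{eq:main} cannot be improved.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}[(a)]
\item The column of any interior site $p$ contains sites $p^\pm$ within distance $C(N(p)+1)$ of $p$ such that $\rho(\{p^-\})-\rho(\{p^+\})\ge c$. Hence, along any sequence of walls and interior sites $p$ with $q\to1$, the statistics in all fixed windows around $p$ are asymptotic to those of translation invariant processes if and only if $N(p)\to\infty$.
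\item For every small $r$ there are a wall with $L\le C$ and a site with $c\le rN(p)\le C$ such that $|\rho(\{p\})-\theta(p)/\pi|\ge cr^{1/4}$.
\end{enumerate}
\end{theorem}

Away from degenerate slopes there is a better bound, which controls the relative error when horizontal tiles are sparse.

\begin{theorem}\label{thm:bulk}
Let $p$ be an interior site with $\xi\in\HH$. Suppose that the triangle with vertices $0,1,\xi$ has angles at least $\eps$ at $1$ and at $\xi$, and that at least $\eps\theta/r$ points $x\in A\cup B$ satisfy $\eps\theta\le|\log x|\le\theta/\eps$. Let $U$ be a set of sites with $|\Delta t|\le R$ and $|\Delta n|\le R/\theta$ relative to $p$. There is a constant $C$, depending only on $\eps$, $R$ and $|U|$, such that $\theta\ge Cr$ implies
\[
|\rho(U)-\rho_\xi(U)|\le Cr\,\theta^{|U|-1}.
\]
\end{theorem}

Now let $r_k\to0$, and take walls $b_k$ whose rescaled endpoints $r_kT^k_\pm$ converge to $\tau_\pm$. Extend $V_k(\tau)=r_kb_k(\tau/r_k)$ to the whole line, with slope $-1$ on the left and $+1$ on the right. Suppose that $e_k=\sup|V_k-V|\to0$. The limit $V$ may be any $1$-Lipschitz function on $[\tau_-,\tau_+]$, extended in the same way. We exclude only $V=|\tau-\tau_0|+\mathrm{const}$, for which the skew shape has zero area. Put $\kappa=(1+V')/2$ and
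\begin{gather*}
\nu=\chi-\tfrac12V(\tau)+\int_{\tau_-}^\tau\kappa,\qquad \nu'=\chi-\tfrac12V(\tau)+\int_\tau^{\tau_+}(1-\kappa),\\
G_{\tau,\chi}(z)=\int_{\tau_-}^\tau\frac{\kappa(m)\,z\,dm}{z-e^{m-\tau}}-\int_\tau^{\tau_+}\frac{(1-\kappa(m))\,z\,dm}{z-e^{m-\tau}}-\nu .
\end{gather*}
The rescaled tiled region is $\mathcal D=\{(\tau,\chi):\tau_-<\tau<\tau_+,\ \nu>0,\ \nu'>0\}$. The \emph{liquid region} is the part of $\mathcal D$ where $G_{\tau,\chi}$ has a zero in $\HH$.

\begin{theorem}\label{thm:lip}
Let $p_k$ be sites in column $t_k$ at height $h_k$.
\begin{enumerate}[(a)]
\item Let $r_k(t_k,h_k)\to(\tau,\chi)\in\mathcal D$, and let $U\subset\mathbb Z^2$ be finite and nonempty. In the liquid region $G_{\tau,\chi}$ has a unique zero $\xi\in\HH$, and $\rho(p_k+U)\to\rho_\xi(U)$. Everywhere else, including the frozen boundary, the limit is $1$ if $G_{\tau,\chi}\ge0$ somewhere on $(-\infty,0)$, and $0$ otherwise.
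\item The map $(\tau,\chi)\mapsto e^\tau\xi$ is a homeomorphism of the liquid region onto $\HH$.
\item Each interval on which $V$ has constant slope $\pm1$ parametrizes an analytic arc of the boundary of the liquid region. The arc has at most one singular point, and such a point is an ordinary cusp.
\item The following holds for almost every $\tau$ with $|V'(\tau)|<1$, including every such $\tau$ near which $V$ is linear. If $t_k=\lfloor\tau/r_k\rfloor$, $\chi_k=r_kh_k\to\infty$ and $e_ke^{\chi_k}\to0$, then $\theta(p_k)\sim c(\tau)e^{-\chi_k}$ with $c(\tau)>0$. When vertical distances are multiplied by $\theta(p_k)$, the correlation functions near $p_k$ converge to those of the bead process with kernel \eqref{eq:bead}.
\end{enumerate}
\end{theorem}

For piecewise linear $V$, part (a) recovers the bulk theorem of \cite{Mkr}, including the independence of the approximating sequence. Part (b) appears in \cite{Ahn} for piecewise linear walls, and an analogue for general Gelfand--Tsetlin patterns is due to Duse and Metcalfe \cite{DM}. Every $V$ has approximations with $e_k=O(r_k)$. For these, (d) covers all heights with $\chi_k\to\infty$ and $\log(1/r_k)-\chi_k\to\infty$. At $\chi=\log(1/r)$ the predicted spacing between beads becomes macroscopic. We do not study relative errors beyond that height, or the Airy and Pearcey scaling limits themselves.

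\subsection{Outline of the paper}
Section \ref{sec:crit} factors $g$ into an explicit function of $\xi$ and $z$, and a function with positive imaginary part. This gives contours of descent that depend on the wall only through $\xi$, which is the source of all the uniformity. Section \ref{sec:kernel} proves Theorems \ref{thm:main}--\ref{thm:bulk}, and Section \ref{sec:shape} proves Theorem \ref{thm:lip}. The geometry of the contours does not involve plane partitions and is placed in Appendix \ref{sec:app}.

The letters $c,C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. They are absolute in Section \ref{sec:crit} and in the appendix. Elsewhere they may depend on the parameters allowed in the theorem being proved.

\section{Critical points of the integrand}\label{sec:crit}
Fix an interior site $p$. Rescaling $z$ and $w$ by $e^{rt}$ conjugates $K$, so we may assume that $p$ lies in the column $t=0$. Write $W=W_p$, so that $g=zW'/W$.

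\subsection{A factorization of \texorpdfstring{$g$}{g}}
The next lemma is a rational case of the Berkson--Porta representation of generators of holomorphic semigroups \cite{BP}. The counting of real zeros between poles is standard; compare \cite[Lemma 2.2]{Gor}.

\begin{lemma}\label{lem:fact}
The cases \textup{(i)--(iii)} are exclusive and $\xi$ is well defined. Put $\beta=g(\xi)\ge0$ in case \textup{(ii)} and $\beta=0$ otherwise, and let $\tilde g=g-\beta$. Then
\begin{equation}\label{eq:fact}
(z-1)\tilde g(z)=(z-\xi)(z-\bar\xi)P(z),\qquad P(z)=\int\frac{d\omega(x)}{x-z}.
\end{equation}
Here $\omega$ has mass $x|x-1|/|x-\xi|^2$ at each $x\in A\cup B$, a nonnegative mass at $\xi$ in case \textup{(iii)}, and no other mass. Also
\begin{equation}\label{eq:mass}
\int d\omega=n'+\beta,\qquad a^2P(0)=n+\beta .
\end{equation}
\end{lemma}

\begin{proof}
Comparing poles and growth at infinity gives
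\[
F(z):=(z-1)g(z)=\sum_{x\in A\cup B}\frac{x|x-1|}{x-z}-n'z+\mathrm{const}.
\]
If $F$ has $k$ poles, it has $k+1$ zeros. These cannot all be real with $F'>0$. Indeed, each of the $k+1$ intervals cut out by the poles would then contain at most one zero, and the leftmost would contain none because $F(-\infty)=+\infty$. So $F$ has a zero $\xi$ that either lies in $\HH$ or is real with $F'(\xi)\le0$. For any such zero, $F(z)/((z-\xi)(z-\bar\xi))$ vanishes at infinity and has only simple poles. Its partial fraction expansion is the stated $P$, with mass $-F'(\xi)$ at $\xi$ if $\xi$ is real.

Suppose $\xi\in\HH\cup(0,\infty)$. Then $P$ has no zeros in $\HH$, is positive on $(-\infty,0]$, and has positive derivative at its real zeros. So $g<0$ on the negative axis, and $F$ has no other zero of the kind just described. This gives cases (i) and (iii).

Otherwise $\xi<0$, since $F(0)=n>0$, and we are in case (ii). As $g(0)=-n$ and $g(\infty)=-n'$, the function $g$ attains a maximum $\beta\ge0$ on the negative axis. Now $g-\beta$ has the form \eqref{eq:g} with $n+\beta$ in place of $n$, and it has a multiple zero at any maximum point. The same expansion at this zero gives \eqref{eq:fact}, which shows that the maximum point is unique. Letting $z\to\infty$ and $z\to0$ gives \eqref{eq:mass}.
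\end{proof}

For any real $n$ and any zero $\xi\in\HH$ of $g$, taking imaginary parts of $(z-1)g$ and $(1-1/z)g$ at $\xi$ gives
\begin{equation}\label{eq:pos}
n'=\sum_{x\in A\cup B}\frac{x|x-1|}{|x-\xi|^2},\qquad n=|\xi|^2\sum_{x\in A\cup B}\frac{|x-1|}{|x-\xi|^2}.
\end{equation}

\subsection{The depth}
By \eqref{eq:fact},
\begin{equation}\label{eq:neg}
-\tilde g(-v)=\frac{|v+\xi|^2P(-v)}{1+v}\qquad(v>0).
\end{equation}
The function $P(-v)$ decreases and $vP(-v)$ increases. Put $M=a^2P(-a)/(1+a)$.

\begin{lemma}\label{lem:depth}
We have $N\ge y$, $\max(\beta,M/4)\le N\le2\beta+13M$, and
\[
\tfrac14e^{-L}\min(n,n')\le M\le\min(n,n')+\beta .
\]
\end{lemma}

\begin{proof}
Formula \eqref{eq:g} gives $-g(-v)\ge n-|A|=y$. Formula \eqref{eq:neg} gives
\begin{equation}\label{eq:twopts}
|\tilde g(-a)|=4M\cos^2(\theta/2),\qquad M/4\le|\tilde g(-2a)|\le9M .
\end{equation}
These prove the bounds on $N$. The upper bound on $M$ follows from \eqref{eq:mass}. The support of $\omega$ lies in $[e^{-L},e^L]\cup\{a\}$. So $P(-a)\ge n'/(2e^La)$ if $a\ge1$, and $P(-a)\ge P(0)/(2e^L)\ge n/(2e^La^2)$ if $a\le1$. Either inequality gives the lower bound on $M$.
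\end{proof}

\subsection{Contours that do not depend on the wall}
Write $z=e^s$, with $s$ in the strip $S=\{0\le\Im s\le\pi\}$, and put
\[
s_0=\log\xi=\sigma+\ii\theta,\qquad\varphi=\Im s,\qquad u=u(s)=|s-s_0|,\qquad d=d(s)=\min(1,u).
\]
For $z=e^s$ and $w=e^{s'}$ with $s,s'\in S$,
\begin{equation}\label{eq:dist}
|z-\bar w|\ge|z-w|\asymp\max(|z|,|w|)\min(1,|s-s'|).
\end{equation}
Formula \eqref{eq:fact} can be written as $\tilde g(e^s)=\psi(s)\Pi(s)$, where
\begin{equation}\label{eq:psi}
\psi(s)=\frac{\sinh\frac{s-s_0}2\,\sinh\frac{s-\bar s_0}2}{\sinh\frac s2},\qquad\Pi(s)=2a\,e^{s/2}P(e^s).
\end{equation}
Let $H$ be a primitive of $\psi$ on $S\setminus\{0\}$. It depends only on $s_0$. Our contours are level curves of $\Re H$.

\begin{proposition}\label{prop:curves}
There are curves $\dn,\up\subset S$ through $s_0$, on which $\Re H$ is constant, with the following properties.
\begin{enumerate}[(a)]
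\item $\dn$ joins a point of $(-\infty,0]$ to $\Re s=+\infty$, and $\up$ joins a point of $[0,\infty)$ to $\Re s=-\infty$. They meet only at $s_0$. As $s$ moves away from $s_0$, $\Im H$ increases on $\dn$ and decreases on $\up$.
\item $|s|\ge c\min(1,|s_0|)$ on both curves.
\item The length of their part in $\{u\le v\}$ is at most $Cv$, for every $v>0$.
\item $|s-s'|\ge c\max(d(s),d(s'))$ for $s\in\dn$ and $s'\in\up$.
\item For any point $s\ne s_0$ of either curve, the part of the curve between $s_0$ and $s$ contains a piece in the disc $|s'-s|\le d(s)/2$ on which
\[
\int\Im s'\,|ds'|\ge c\,d(s)(d(s)+\theta).
\]
\item If $\theta=\pi$, the unbounded halves of the curves lie on $\Im s=\pi$. On the bounded half of $\dn$ we have $\Re s-\sigma\le-cu$, and on that of $\up$ we have $\Re s-\sigma\ge cu$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{sec:app}. Let $\widetilde W=z^{-\beta}W$. Along the curves,
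\[
d\log|\widetilde W|=\Re(\Pi\,dH)=-\Im\Pi\;d(\Im H).
\]
Since $\Im(\sqrt z/(x-z))=(x+|z|)\Im\sqrt z/|x-z|^2\ge0$, the modulus $|\widetilde W|$ decreases away from $s_0$ on $\dn$ and increases on $\up$. The rate of change of $\log|\widetilde W|$ per unit length is
\begin{equation}\label{eq:rate}
\Xi(s):=|\psi|\Im\Pi=\sin\frac\varphi2\cdot\frac{|z-\xi|\,|z-\bar\xi|}{|z-1|}\int\frac{x+|z|}{|x-z|^2}\,d\omega(x).
\end{equation}

Suppose that $\Xi\ge\varphi\,k(d)$, where $k(d')\ge ck(d)$ for $d/2\le d'\le2d$. Then on both curves
\begin{equation}\label{eq:drop}
\bigl|\log|\widetilde W(z)/\widetilde W(\xi)|\bigr|\ge c\,u\,(d+\theta)\,k(d).
\end{equation}
For $u\le1$ this follows from the piece given by (e). For $u>1$, add the contributions of the non-overlapping pieces attached to the first points at distances $1,2,\dots,\lfloor u\rfloor$ from $s_0$.

When $\theta=\pi$, the unbounded halves of the curves will cancel against their mirror images. From now on they are omitted from $\dn$ and $\up$.

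\begin{lemma}\label{lem:decay}
We have $|\tilde g(z)|\ge\Xi\ge cM\varphi d^2$ for $0<\varphi\le\pi$. Moreover,
\[
|W(z)/W(\xi)|\le e^{-cNud^3}\ \text{ on }\dn,\qquad|W(\xi)/W(z)|\le e^{-cNud^3}\ \text{ on }\up .
\]
\end{lemma}

\begin{proof}
Let $a_1=\max(a,|z|)$. The integral in \eqref{eq:rate} is at least $P(-|z|)\ge P(-a)\,a/a_1$. Also $|z-1|\le(1+a)a_1/a$, and $|z-\bar\xi|\ge|z-\xi|\ge ca_1d$ by \eqref{eq:dist}. Multiplying these bounds gives $\Xi\ge cM\varphi d^2$. So \eqref{eq:drop} gives the last two inequalities for $\widetilde W$, with $M$ in place of $N$. If $\beta>0$, then $\theta=\pi$, and by (f) the factor $|z|^\beta$ improves both by $e^{-c\beta u}$. Finally, $N\le2\beta+13M$.
\end{proof}

\section{Asymptotics of the correlation kernel}\label{sec:kernel}
\subsection{Moving the contours}
Let $C_z'$ be the union of $\exp\dn$ and its complex conjugate, and define $C_w'$ from $\up$ in the same way. Orient both upwards at the real starting points given by Proposition \ref{prop:curves}(a). If $\theta<\pi$, then $C_z'$ passes through $\infty$ and $C_w'$ passes through $0$. Write $W_i=W_{p_i}$, and let $I(p_1,p_2)$ be the integral \eqref{eq:K} taken over $C_z'\times C_w'$.

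\begin{lemma}\label{lem:deform}
Let $p_1,p_2$ lie within $R$ columns of $p$. If $\theta<\pi$, assume that $n_i,n_i'\ge0$. Assume also that $t_1=t_2=0$, or that $\theta/r$ exceeds a large constant depending on $R$. Then
\begin{equation}\label{eq:deform}
K(p_1,p_2)=I(p_1,p_2)+\frac1{2\pi\ii}\int_{\bar\xi}^\xi\frac{W_1(z)}{W_2(z)}\frac{dz}z,
\end{equation}
with the path of \eqref{eq:beta} for $\Delta t=t_1-t_2$. For $\theta=0$ the last integral is zero.
\end{lemma}

\begin{proof}
Let $0<\theta<\pi$. By Proposition \ref{prop:curves}(a),(b), $C_z'$ crosses the positive axis to the left of $B_{t_1}$, and $C_w'$ crosses it to the right of $A_{t_2}$.

Let $Q(w)$ be the principal part of $W_1(w)/w$ at $0$. The normalized $z$-integral in \eqref{eq:K} equals $W_1(w)/w-Q(w)$ for $w$ inside $C_z$, and $-Q(w)$ for $w$ outside. The same holds for $C_z'$, whose inside is the component containing $0$, because the integrand is $O(z^{-2})$ at infinity.

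If $t_1\ge t_2$, then $B_{t_1}\subset B_{t_2}$, so the zeros of $1/W_2$ cancel the poles of $W_1$ on the positive axis. Thus for either order of $t_1,t_2$, the remaining $w$-integrand has poles only in $A_{t_2}\cup\{0\}$. We can therefore move $C_w$ to $C_w'$, with a small detour to the left of $0$.

Now replace $C_z$ by $C_z'$. For $t_1\ge t_2$, this requires adding $W_1/(wW_2)$ on the part of $C_w'$ outside $C_z'$. For $t_1<t_2$, it requires subtracting this function on the part inside. In both cases we get the single integral in \eqref{eq:deform}. The detour can be removed from the double integral since $n_2\ge0$.

If $\xi$ is real, modify the curves in a small disc about $\xi$ so that they cross at a non-real point, and apply the same argument. For $\theta=\pi$ the modified curves are closed and avoid $0$ and $\infty$. Then shrink the disc. This is legitimate because the arcs meet at nonzero angles, so that $1/(z-w)$ is integrable near $\xi$.
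\end{proof}

In logarithmic coordinates, $dz\,dw/(z(z-w))=w\,ds\,ds'/(z-w)$. By \eqref{eq:dist} and Proposition \ref{prop:curves}(d), $|w/(z-w)|\le C(d(s)d(s'))^{-1/2}$, also when $w$ is replaced by $\bar w$. Hence
\begin{equation}\label{eq:product}
|I(p_1,p_2)|\le C\int_{\dn}|W_1|\,\frac{|ds|}{\sqrt d}\ \int_{\up}\frac1{|W_2|}\,\frac{|ds|}{\sqrt d}.
\end{equation}
By Proposition \ref{prop:curves}(c) and a dyadic decomposition, on either curve
\begin{equation}\label{eq:dyadic}
\int e^{-u/\delta}\frac{|ds|}{\sqrt d}\le C\sqrt\delta,\qquad\int e^{-u/\delta}|ds|\le C\delta\qquad(0<\delta\le1).
\end{equation}

Next we compare $W_i$ with $W$. Put $x_m=e^{rm}$. For $t_1\ge t_2$,
\begin{equation}\label{eq:ratio}
\frac{W_1(z)}{W_2(z)}=z^{n_2-n_1}\prod_{t_2<m<t_1}(z-x_m),
\end{equation}
where $m$ runs over all half-integers in the range. Assume that $|t_i|\le R$ and that $\theta/r$ is large, and put $\Gamma_i=a^{n-n_i}|\xi-1|^{t_i}$.

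On the contours, Proposition \ref{prop:curves}(b) gives
\[
c\min(1,|s_0|)\le\min(1,|s|)\le(1+\pi u/\theta)\min(1,|s_0|).
\]
Together with \eqref{eq:dist}, it also gives $|z-x_m|\asymp\max(1,|z|)\min(1,|s|)$ for $|m|\le R$. Therefore, on both contours,
\begin{equation}\label{eq:extra}
\Bigl(\frac{|W_i(z)|}{\Gamma_i|W(z)|}\Bigr)^{\pm1}\le Ce^{(|n_i-n|+R)u}(1+u/\theta)^R .
\end{equation}

Under the same assumptions, and for all $n_1,n_2$,
\begin{equation}\label{eq:single}
\Bigl|\frac1{2\pi\ii}\int_{\bar\xi}^\xi\frac{W_1}{W_2}\frac{dz}z-K_\xi(p_1-p_2)\Bigr|\le Cr\frac{\Gamma_1}{\Gamma_2},\qquad|K_\xi(p_1-p_2)|\le\frac{\Gamma_1}{\Gamma_2}.
\end{equation}
To see this, put $z=ae^{\ii\varphi}$ and note that $|\xi-1|\ge c\theta$.
\begin{itemize}
\item If $\Delta t\ge0$, then $|z-1|\le|\xi-1|$ on the path. Replacing each $x_m$ by $1$ changes the product in \eqref{eq:ratio} by at most $Cr|\xi-1|^{\Delta t-1}$, and the path has angular length $2\theta$.
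\item If $\Delta t<0$, then $|z-1|\ge\max(|\xi-1|,c|\varphi|)$ on the path, where $\theta\le|\varphi|\le\pi$. The reciprocal product changes by at most $Cr|\xi-1|^{\Delta t+1}|z-1|^{-2}$, and $\int|z-1|^{-2}d\varphi\le C/|\xi-1|$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}
The lower bounds on $N$ are in Lemma \ref{lem:depth}. Put $\delta=N^{-1/4}$. Since $\rho$ and $\rho_\xi$ lie in $[0,1]$, we may assume that $\delta$ and $r$ are small in terms of $R$. If $\theta<\pi$, then $n,n'\ge N/13$, so all sites of $U$ are interior. For any fixed $C_1$ and small $\delta$, the exponent in Lemma \ref{lem:decay} satisfies
\begin{equation}\label{eq:absorb}
cNud^3\ge C_1u/\delta-C .
\end{equation}

\emph{One site.} Take $p_1=p_2=p$. Lemma \ref{lem:decay} and \eqref{eq:product}, \eqref{eq:dyadic}, \eqref{eq:absorb} give $|I|\le C\delta$. So for every interior site and every $r$,
\begin{equation}\label{eq:one}
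|\rho(\{p\})-\theta/\pi|\le CN^{-1/4},
\end{equation}
with an absolute constant.

\emph{The case $\theta\ge C_0(\delta+r)$, with $C_0$ large.} The right side of \eqref{eq:extra} is at most $Ce^{Cu/\delta}$, which is absorbed by \eqref{eq:absorb}. Thus $|I(p_1,p_2)|\le C\delta\,\Gamma_1/\Gamma_2$ for $p_1,p_2\in U$. By \eqref{eq:deform} and \eqref{eq:single}, after conjugation by the $\Gamma_i$ the matrices $K$ and $K_\xi$ have bounded entries that differ by $O(\delta+r)$. This proves \eqref{eq:main}.

\emph{The case $\theta<C_0(\delta+r)$.} Here $\beta=0$ and $M\asymp N$. Take any $p'\in U$. By \eqref{eq:ratio}, $zW_{p'}'/W_{p'}$ differs from $g$ by at most $C/\varphi$. For $\varphi\ge2\theta$, Lemma \ref{lem:decay} gives $|g|\ge cN\varphi^3$. Hence
\[
|zW_{p'}'/W_{p'}|\ge cN\varphi^3\qquad\text{for }\max(2\theta,C\delta)\le\varphi\le\pi .
\]
It follows that $\theta(p')\le C(\delta+r)$ and $N(p')\ge cN$. Applying \eqref{eq:one} at $p'$ gives $\rho(U)\le\rho(\{p'\})\le C(\delta+r)$. Since also $0\le\rho_\xi(U)\le\theta/\pi$, the theorem follows.\qed

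\begin{remark}
If $U$ lies in the column of $p$, there are no factors $z-x_m$. No case distinction is then needed, and the term $r$ disappears. The proof uses only that $A\subset(0,1)$ and $B\subset(1,\infty)$ are finite multisets, where repeated points are counted with multiplicity in $\omega$. Formula \eqref{eq:K} with $t_1=t_2$ is the kernel of the Schur measure proportional to $s_\mu(A)s_\mu(B^{-1})$ \cite{Oko}. So every Schur measure with finitely many positive variables is locally within $C_RN^{-1/4}$ of a discrete sine process.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}
(a) We first claim that
\begin{equation}\label{eq:doubling}
|\tilde g(-2v)|\le36|\tilde g(-v)|+25M\qquad(v>0).
\end{equation}
If $v\notin[a/2,2a]$, then $|2v+\xi|\le6|v+\xi|$, and \eqref{eq:neg} gives the first term. Otherwise $a\le2v\le4a$, and \eqref{eq:neg} gives the second.

Let $j=\lceil C_1(N+1)\rceil$ with $C_1$ large, and let $p^+=(0,n+j)$. The function $g^+=g-j$ of this site satisfies $-g^+(-v)=|\tilde g(-v)|+j-\beta$, and $j-\beta\ge M$. So $p^+$ is not in case (ii), $N(p^+)\ge j-N$, and $|g^+(-2v)|\le36|g^+(-v)|$ by \eqref{eq:doubling}. Take $v=|\xi(p^+)|$ and use \eqref{eq:twopts} at $p^+$. This gives $\cos(\theta(p^+)/2)\ge1/24$, so $\theta(p^+)\le\pi-1/12$. By \eqref{eq:one},
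\[
\rho(\{p^+\})\le1-\tfrac1{12\pi}+C(j-N)^{-1/4}.
\]

If $(0,n-j)$ is not interior, let $p^-=(0,n-j-1)$, which is always occupied. Otherwise let $p^-=(0,n-j)$. Since $g(-a)+j\ge j-N>0$, this site is in case (ii) and has depth at least $j-N$. In both situations $\rho(\{p^-\})\ge1-C(j-N)^{-1/4}$. For large $C_1$ this proves the first assertion. The second follows from it and Theorem \ref{thm:main}.

(b) We compare the smoothness of the true density with the cube root singularity of $\theta$ at a cusp. The scale $r^{1/4}$ is the Pearcey scale of \cite{OR2}.

Increasing $n$ by one multiplies the integrand of $K(p,p)$ by $w/z$. Therefore
\[
\rho(\{(t,n)\})-\rho(\{(t,n+1)\})=\frac1{2\pi\ii}\oint W(z)\frac{dz}{z^2}\cdot\frac1{2\pi\ii}\oint\frac{dw}{W(w)}.
\]
Move the two integrals to $C_z'$ and $C_w'$. By Lemma \ref{lem:decay}, \eqref{eq:absorb} and \eqref{eq:dyadic}, they are $O(\delta|W(\xi)|/a)$ and $O(\delta a/|W(\xi)|)$. So
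\begin{equation}\label{eq:grad}
|\rho(\{(t,n)\})-\rho(\{(t,n+1)\})|\le CN^{-1/2}.
\end{equation}

Let $(X_0,\dots,X_4)=(\frac12,\frac23,\frac76,\frac54,2)$. Take the wall with slopes $+1,-1,+1,-1$ between the successive points $\lfloor r^{-1}\log X_i\rfloor$, and consider the column $t=\lfloor r^{-1}\log X_3\rfloor$. In the unrescaled variable $Z$ of Theorem \ref{thm:OR}, Riemann sums give, uniformly near $Z=1$,
\[
r\frac{ZW_p'(Z)}{W_p(Z)}=\log\frac{(Z-X_0)(Z-X_2)(Z-X_4)}{(Z-X_1)(Z-X_3)^2}+\mathrm{const}-rn+O(r).
\]
The numbers $1/(1-X_i)$ are $2,-6,-1$ for the numerator and $3,-4,-4$ for the denominator. Both triples have sum $-5$ and sum of squares $41$, and their sums of cubes are $-209$ and $-101$. So for a suitable integer $n_0$, the expression above at the site $p_j=(t,n_0+j)$ equals
\[
-36(Z-1)^3-rj+O(|Z-1|^4+r).
\]
If $j\to\infty$ and $rj\to0$, Hurwitz's theorem gives a zero $Z=1+(rj/36)^{1/3}(e^{\ii\pi/3}+o(1))$. Thus $\theta(p_j)\sim c_0(rj)^{1/3}$ with $c_0>0$. By \eqref{eq:pos} and Lemma \ref{lem:depth}, these sites are interior and $N(p_j)\asymp1/r$.

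Take $j=\lfloor\eps r^{-1/4}\rfloor$. Then $\theta(p_{8j})-\theta(p_j)\sim c_0\eps^{1/3}r^{1/4}$. By \eqref{eq:grad}, the densities at these two sites differ by at most $C\eps r^{1/4}$. For a small fixed $\eps$, one of the two sites has the required error.\qed

\subsection{Proof of Theorem \ref{thm:bulk}}
Put $\mathcal N=\theta/r$, which we may assume to be large. The angle condition gives $a\asymp1$, $\Im\xi\asymp|\xi-1|\asymp\theta$ and $\theta\le\pi-2\eps$. Each of the points $x$ in the hypothesis has $x\asymp1$ and $\omega(\{x\})\ge c/\theta$. Their total mass is at least $c/r$. So $n,n'\ge c/r$ by \eqref{eq:mass}, and Lemma \ref{lem:deform} applies to all pairs in $U$.

For these points and $z\in\HH$, both $|x-z|$ and $|z-1|$ are at most $C|z-\bar\xi|$. Hence \eqref{eq:rate} and \eqref{eq:dist} give
\[
\Xi\ge\frac{c\,\varphi\,|z-\xi|(1+|z|)}{r|z-\bar\xi|^2}\ge\frac{c\,\varphi\,d}{r(d+\theta)^2}.
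\]
By \eqref{eq:drop}, on both curves
\begin{equation}\label{eq:gauss}
\bigl|\log|W(z)/W(\xi)|\bigr|\ge c\mathcal N\min(u^2/\theta^2,u/\theta).
\end{equation}
The right side of \eqref{eq:extra} is at most $Ce^{Cu/\theta}$, which is absorbed by \eqref{eq:gauss}. We now show that
\begin{equation}\label{eq:Ibulk}
|I(p_1,p_2)|\,\Gamma_2/\Gamma_1\le C\theta/\mathcal N=Cr .
\end{equation}

All zeros and poles of $\psi$ other than $s_0$ are at distance at least $c\theta$ from $s_0$. So the equation $H(s)-H(s_0)=\ii\theta^2|\psi'(s_0)|v^2$ defines a conformal coordinate $s=s(v)$ on a fixed disc $|v|\le2c_1$, with $|s'(v)|\asymp\theta$. The real diameter lies on $\dn$ and the imaginary diameter lies on $\up$. Call the parts with $|v|\le c_1$, and their mirror images, local.

On the non-local parts $u\ge c\theta$, because $\Im H$ is monotone. As in \eqref{eq:product}, the contribution to \eqref{eq:Ibulk} of pairs $(z,w)$ that are not both local is at most $C\theta e^{-c\mathcal N}$. If $z$ and $w$ are local and lie in opposite half-planes, then $|z-w|\ge c\theta$. By \eqref{eq:gauss}, such pairs contribute at most $C(\theta/\sqrt{\mathcal N})^2/\theta$.

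It remains to treat $z$ and $w$ both near $\xi$, the case of $\bar\xi$ being conjugate. Let $f(v)=\log(W(e^{s(v)})/W(\xi))$. The numbers $\log x$, $x\in A\cup B$, are $r$-separated. So on the disc
\[
\Bigl|\frac d{ds}g(e^s)\Bigr|\le\sum_x\frac{x|z|}{|z-x|^2}\le\frac C{r\theta}.
\]
Thus $f(0)=f'(0)=0$ and $|f|\le C\mathcal N$, and Cauchy's estimates give $|f(v)-f(-v)|\le C\mathcal N|v|^3$ for $|v|\le c_1$. The contribution in question has the form
\[
\theta\int_{-c_1}^{c_1}\!\int_{-c_1}^{c_1}e^{f(v)-f(\ii v')}\,Y(v,v')\,\frac{dv\,dv'}{v-\ii v'},
\]
where $Y$ is analytic and bounded on a larger bidisc. The denominator is odd under $(v,v')\mapsto(-v,-v')$. Averaging over this reflection and using \eqref{eq:gauss} bounds the expression by
\[
C\theta\iint\bigl(1+\mathcal N(v^2+v'^2)\bigr)e^{-c\mathcal N(v^2+v'^2)}dv\,dv'\le C\theta/\mathcal N .
\]
This proves \eqref{eq:Ibulk}. By \eqref{eq:single}, the conjugated matrices $K$ and $K_\xi$ differ by $O(r)$ in each entry.

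Finally, the entries of the conjugated matrix $K_\xi$ are $O(\theta)$. For $\Delta t\ge0$ and $\Delta t\le-2$ this follows from the bounds on $|z-1|$ used for \eqref{eq:single}. For $\Delta t=-1$, write $(z-1)^{-1}=(\ii\varphi)^{-1}+O(1+\theta/\varphi^2)$ on the path, and use the boundedness of $\int_\theta^\pi\varphi^{-1}\sin(\varphi\Delta n)\,d\varphi$. Expanding the determinants proves the theorem.\qed

\section{Lipschitz walls and the boundary of the limit shape}\label{sec:shape}
This section proves Theorem \ref{thm:lip}.

\subsection{Convergence at every point}
Let $r_k(t_k,h_k)\to(\tau,\chi)\in\mathcal D$, and write $G=G_{\tau,\chi}$. The measures $r_k\sum_{m\in D^-}\delta_{r_km}$ converge weakly to $\kappa(m)\,dm$ on $[\tau_-,\tau_+]$. So $r_kn\to\nu$, $r_kn'\to\nu'$, and $r_kg\to G$ locally uniformly off $[0,\infty)$. In particular $N(p_k)\to\infty$. By Theorem \ref{thm:main}, it suffices to find the limit of $\rho_{\xi(p_k)}$.

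Since $\beta\le|A|$, both $r_k(n+\beta)$ and $r_k(n'+\beta)$ are bounded above and away from zero. By \eqref{eq:mass}, their ratio lies between $\min(a,a^2e^{-L})$ and $\max(a,a^2e^L)$. Hence $a$ stays in a compact subset of $(0,\infty)$. Along a subsequence, $\xi(p_k)\to\xi_*$, $r_k\beta\to\beta_*$, and $r_k\omega$ converges to a nonzero measure with compact support in $(0,\infty)$. If $P_*$ is its transform, then \eqref{eq:fact} becomes
\[
(z-1)(G(z)-\beta_*)=(z-\xi_*)(z-\bar\xi_*)P_*(z).
\]
There are three possibilities.
\begin{itemize}
\item If $\xi_*\in\HH$, then $\beta_*=0$ and $\xi_*$ is the only zero of $G$ in $\HH$. Conversely, if $G$ has a zero in $\HH$, then $\xi(p_k)$ converges to it by Hurwitz's theorem.
\item If $\xi_*>0$, then $\beta_*=0$ and $G<0$ on the negative axis.
\item If $\xi_*<0$, then $G(\xi_*)=\beta_*\ge0$.
\end{itemize}
So $G$ determines which possibility occurs. The function $\rho_\xi(U)$ is continuous in $\xi\in\HH$, and $1-|U|(1-\theta/\pi)\le\rho_\xi(U)\le\theta/\pi$. This proves (a).

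\subsection{The liquid region and its boundary}
For $Z\in\HH$ put
\[
\Psi(Z)=(Z-e^{\tau_+})\exp\int_{\tau_-}^{\tau_+}\frac{\kappa(m)e^m\,dm}{Z-e^m}.
\]
Since $\kappa$ is neither identically $0$ nor identically $1$ on $[\tau_-,\tau_+]$, the argument of $\Psi(Z)$ lies strictly between $\arg(Z-e^{\tau_-})$ and $\arg(Z-e^{\tau_+})$. Direct integration gives
\begin{equation}\label{eq:Psi}
G_{\tau,\chi}(z)=\log\Psi(Z)-\log(Z-e^\tau)-\nu',\qquad Z=e^\tau z .
\end{equation}
Given $Z\in\HH$, there is exactly one $\tau\in(\tau_-,\tau_+)$ for which the imaginary part of \eqref{eq:Psi} vanishes. There is then exactly one $\nu'$, and so one $\chi$, for which the real part vanishes. Explicitly,
\begin{equation}\label{eq:inverse}
e^{\nu'}=\frac{\Im\Psi(Z)}{\Im Z},\qquad e^\tau=Z-e^{-\nu'}\Psi(Z).
\end{equation}
The identities \eqref{eq:pos} hold for $G$, with integrals in place of sums. The measure in these integrals is nonzero because $V\ne|\cdot-\tau|+\mathrm{const}$. So $\nu,\nu'>0$ and $(\tau,\chi)\in\mathcal D$. Thus \eqref{eq:inverse} is a continuous inverse of the map in (b), and that map is continuous by Hurwitz's theorem. This proves (b).

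The function $\Psi$ maps $\HH$ to itself and equals $Z+O(1)$ at infinity. Its Nevanlinna representation is
\[
\Psi(Z)=Z+\mathrm{const}+\int\frac{d\mu(x)}{x-Z},
\]
where $\mu$ is a positive measure, nonzero because $\nu'>0$. Suppose $V$ has constant slope $\pm1$ on $(m_1,m_2)$. Then $\Psi$ is real and analytic on $(e^{m_1},e^{m_2})$, so this interval is disjoint from the support of $\mu$. On it, \eqref{eq:inverse} extends to
\[
X:=e^\tau=Z-\Psi/\Psi',\qquad Y:=e^{\nu'}=\Psi' .
\]
By (b), these points lie on the boundary of the liquid region. We have $Y'=\Psi''$ and $X'=(\Psi/\Psi'^2)Y'$. So the singular points are the zeros of $\Psi''$. Since $\Psi'''=6\int(x-Z)^{-4}d\mu>0$, there is at most one, and it is simple. At such a zero $Z_0$ we have $(\Psi/\Psi'^2)'=1/\Psi'\ne0$. Hence $Y-Y(Z_0)$ vanishes to order exactly two, and a linear combination of $X-X(Z_0)$ and $Y-Y(Z_0)$ vanishes to order exactly three. This is an ordinary cusp, and (c) is proved.

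\subsection{Correlation kernels high on the wall}
The imaginary part of $\log\Psi$ is $\pi$ times the Poisson integral of a bounded function that equals $1-\kappa(\log x)$ for $x>0$. By Fatou's theorem, for almost every $\tau$ the function $\Psi$ has a finite nonzero nontangential limit $\Psi_0$ at $e^\tau$, with $\arg\Psi_0=\pi(1-\kappa(\tau))$. If $V$ is linear near $\tau$, this is clear from the definition of $\Psi$. Fix such a $\tau$, at which $V$ is differentiable with $|V'(\tau)|<1$. Since $V_k$ has slope $\pm1$ on the step containing $\tau$, we have $r_k=O(e_k)$.

The distribution functions of the discrete and limiting measures differ by $O(e_k)$. For $z\in\HH$ near $1$, the function $m\mapsto z/(z-e^m)$ has supremum and total variation $O(1/\Im z)$. Integration by parts gives
\[
r_kg(z)=G_{r_kt_k,\chi_k}(z)+O(e_k/\Im z).
\]
Put $z=1+e^{-\nu'}v$, where $\nu'=\nu'(r_kt_k,\chi_k)=\chi_k+\mathrm{const}+o(1)$. By \eqref{eq:Psi} and the hypothesis $e_ke^{\chi_k}\to0$, the function $r_kg$ converges to $\log(e^{-\tau}\Psi_0/v)$, locally uniformly in $v\in\HH$. Hurwitz's theorem gives
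\[
\xi(p_k)=1+e^{-\nu'}\bigl(e^{-\tau}\Psi_0+o(1)\bigr).
\]
Therefore $\theta\sim c(\tau)e^{-\chi_k}$, $\theta/r_k\to\infty$, and $\xi-1=\theta(\eta+\ii+o(1))$ with $\eta=\tan(\pi V'(\tau)/2)$. Since $e_k=o(\theta)$, the number of $x\in B$ with $\theta\le\log x\le2\theta$ is $(1-\kappa(\tau)+o(1))\theta/r_k$. So Theorem \ref{thm:bulk} applies, with error $o(\theta^{|U|})$.

The last step is the degeneration computed in \cite{BMRT}. Substitute $z=ae^{\ii\theta\phi}$ in \eqref{eq:beta}. If $\theta\Delta n\to x$, then $\theta^{-1-\Delta t}a^{\Delta n}K_\xi(\Delta t,\Delta n)$ converges to
\begin{equation}\label{eq:bead}
J(\Delta t,x)=\begin{cases}\displaystyle\phantom{-}\frac1{2\pi}\int_{|\phi|\le1}(\eta+\ii\phi)^{\Delta t}e^{-\ii x\phi}\,d\phi,&\Delta t\ge0,\\[3mm]
\displaystyle-\frac1{2\pi}\int_{|\phi|>1}(\eta+\ii\phi)^{\Delta t}e^{-\ii x\phi}\,d\phi,&\Delta t<0 .\end{cases}
\end{equation}
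For $\Delta t=-1$ we require $x\ne0$, and the tails are controlled by integration by parts. Thus $\theta^{-|U|}\rho(U)\to\det J$ for configurations whose rescaled heights converge to distinct values. Up to conjugation, $J$ is the bead kernel of \cite{Bou}. This proves (d).

\appendix
\section{The level curves of \texorpdfstring{$\Re H$}{Re H}}\label{sec:app}
We prove Proposition \ref{prop:curves}. We may also write $\psi=(\cosh(s-\sigma)-\cos\theta)/(2\sinh\frac s2)$. So $\psi$ is real on the real axis, where it has the sign of $s$ except for a possible zero at $s_0$, and it is imaginary on $\Im s=\pi$. For $s\in S$ put $\ell=\ell(s)=\min(1,|s|,|s-s_0|)$. All zeros and poles of $\psi$ are at distance at least $\ell$ from $s$. Hence \eqref{eq:psi} gives
\begin{equation}\label{eq:logder}
|\psi'/\psi|\le C/\ell\quad\text{and}\quad|\psi|\asymp|\psi(s)|\qquad\text{on the disc }|s'-s|\le3\ell/4 .
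\end{equation}

\emph{Proof of (a).} By an \emph{arc} we mean a maximal level curve of $\Re H$ in $S$ issuing from $s_0$. On an arc $\Im H$ is strictly monotone. Call the arc descending if $\Im H$ increases, and ascending otherwise. The arcs are disjoint apart from $s_0$, and their types alternate around $s_0$. The local expansion of $H$ gives the following list.
\begin{itemize}
\item If $0<\theta<\pi$, there are four arcs.
\item If $\theta=\pi$, there are four, in the directions $0,-\pi/3,-2\pi/3,-\pi$. The first is descending.
\item If $\theta=0$ and $\sigma\ne0$, there are three, in the directions $\pi/6,\pi/2,5\pi/6$. The middle one is descending if $\sigma<0$ and ascending if $\sigma>0$.
\item If $s_0=0$, then $\psi=\sinh\frac s2$, and there is one arc of each type.
\end{itemize}
An arc cannot return to $s_0$. It cannot approach a pole at $0$, where $\Re H\to-\infty$. It cannot meet the level line $\Im s=\pi$ unless it lies in that line. So it ends on the real axis or tends to infinity.

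On each real half-axis $\Re H$ is strictly monotone, so the half-axis contains at most one point of our level set. An arc ending there arrives vertically. By the sign of $\psi$, it is descending on the negative half-axis and ascending on the positive one. As $\Re s\to\pm\infty$ we have $H=e^{\mp\sigma}e^{\pm s/2}+O(1)$. So an arc tending to $+\infty$ is descending, and an arc tending to $-\infty$ is ascending.

Thus each type has two possible ends. Two arcs cannot share a real end, since $\psi\ne0$ there. Nor can they tend to the same infinity, since they would enclose an arc of the other type, which could not end anywhere. When there are four arcs, each end therefore occurs once. When $\theta=0$, a closed half-axis containing $s_0$ is not available as an end, so each of the remaining ends occurs once. In all cases, let $\dn$ be the union of the descending arcs and $\up$ the union of the ascending ones. This proves (a) and the first sentence of (f).

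\emph{Proof of (b).} Let $s_0\ne0$ and $\ell_0=\min(1,|s_0|)$. On the disc $|s|\le\ell_0/2$ we have $\psi=k(s)/s$, with $k(0)>0$ and $|k'/k|\le C/\ell_0$. So $\Re H=k(0)(\log|s|+O(1))+\mathrm{const}$ there. For small $c$, all values of $\Re H$ on $|s|\le c\ell_0$ are less than all its values on $|s|=\ell_0/2$. A level curve coming from $s_0$ therefore cannot enter the smaller disc. This proves (b). It follows that
\begin{equation}\label{eq:elld}
\ell(s)\asymp d(s)\qquad\text{on }\dn\cup\up .
\end{equation}

\emph{Proof of (c).} Along a horizontal line, the derivative of $\Re H$ is a rational function of $e^{\Re s/2}$. Along a vertical line it is a rational function of $\tan(\Im s/4)$. The degrees are bounded by an absolute constant. By Rolle's theorem, almost every horizontal or vertical line meets the level set in a bounded number of points. Integrating these numbers over the lines that meet a disc of radius $v$ bounds both $\int|d\Re s|$ and $\int|d\Im s|$ in the disc by $Cv$.

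\emph{Proof of (d).} For a point $s\ne s_0$ of an arc, follow the arc back from $s$ until it first reaches distance $\ell(s)/2$ from $s$. Call this piece $\gamma(s)$. Let $s\in\dn$ and $s'\in\up$. The numbers $\Im(H(s)-H(s_0))$ and $\Im(H(s')-H(s_0))$ have opposite signs, so
\[
|H(s)-H(s')|\ge|H(s)-H(s_0)|\ge\int_{\gamma(s)}|\psi|\,|ds|\ge c\,\ell(s)|\psi(s)| .
\]
If $|s-s'|\le\ell(s)/2$, the left side is at most $C|s-s'||\psi(s)|$ by \eqref{eq:logder}. Hence $|s-s'|\ge c\,\ell(s)$ in any case. Exchanging the roles of $s$ and $s'$ and using \eqref{eq:elld} proves (d).

\emph{Proof of (e).} We use the piece $\gamma(s)$. If $\theta\ge4d(s)$, then $\Im s'\ge\theta/2$ on it and its length is at least $\ell/2$, which suffices. Otherwise it is enough to show that $\int_{\gamma(s)}\Im s'\,|ds'|\ge c\ell^2$.

This is clear if the imaginary parts of the endpoints of $\gamma(s)$ differ by at least $\ell/4$. If they do not, the real parts differ by at least $\ell/4$. On a level curve, $|d\Re s'|=|\Im\psi|\,|ds'|/|\psi|$. Moreover $|\Im\psi(s')|/|\psi(s')|\le C\Im s'/\ell$ on $\gamma(s)$. This is trivial when $\Im s'\ge\ell/4$, and otherwise it follows from \eqref{eq:logder} because $\psi(\Re s')$ is real. Integrating gives $\ell/4\le(C/\ell)\int_{\gamma(s)}\Im s'\,|ds'|$, as required.

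\emph{Proof of (f).} Let $\theta=\pi$. On the line $s=\sigma+\ii\phi$,
\[
\frac d{d\phi}\Re H=-\Im\psi=|\psi|\,\frac{\cosh(\sigma/2)\sin(\phi/2)}{|\sinh(s/2)|}\ge|\psi|\sin\frac\phi2 .
\]
Let $s\ne s_0$ lie on a bounded arc, with $\Im s=\varphi$ and $|\Re s-\sigma|\le\ell/2$. Then $\pi-\varphi\ge\ell/2$. Integrate the last inequality from $\varphi$ to $\pi$, keeping only the part from $\varphi$ to $\varphi+\ell/4$. Either $\varphi\ge\pi/2$, or $d(s)=1$ and $\ell\ge c$. In both cases we get
\[
\Re H(s)-\Re H(\sigma+\ii\varphi)=\Re H(s_0)-\Re H(\sigma+\ii\varphi)\ge c\,\ell|\psi(s)| .
\]
By \eqref{eq:logder}, the left side is at most $C|\Re s-\sigma||\psi(s)|$. So $|\Re s-\sigma|\ge c\,d(s)$ on both bounded arcs. Since $|\Im(s-s_0)|\le\pi$, this implies $|\Re s-\sigma|\ge cu$. The sign of $\Re s-\sigma$ is determined by the initial direction, which is $-2\pi/3$ for the descending arc and $-\pi/3$ for the ascending one.\qed

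\end{document}
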